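\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[1]{\left(\frac{#1}{q}\right)}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hw}{hw}

\begin{document}

\title{Symplectic root numbers and spin liftings for division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\bf Introduction}

A real representation $V$ of a group $G$, with finite image, has a Stiefel--Whitney class $w_2(V)\in H^2(G,\Z/2)$. This class vanishes exactly when $V$ lifts to the group Pin, by which we mean the double cover of the orthogonal group, extending Spin, in which reflections lift to involutions. When $G$ is the Galois group of a $p$-adic field, $w_2(V)$ is a sign, and Deligne (\cite{De}) identified it with a quotient of root numbers:
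$$
w_2(V) \, = \, \eps(V,\psi)/\eps(\det V,\psi).
$$
The root number $\eps(\sigma)$ of a {\it symplectic} representation $\sigma$ is also a sign, and such signs govern the parity of the order of vanishing of symplectic $L$-functions. But the symplectic group is simply connected, so $\sigma$ itself offers no lifting problem with which to compare $\eps(\sigma)$. We show that, in odd residual characteristic, Deligne's formula does have a symplectic counterpart in every dimension, on the other side of the Langlands correspondence.

Let $k$ be a finite extension of $\Q_p$ with residue field $\F_q$, and $D$ a central division algebra over $k$ of even index $n$. The Jacquet--Langlands and Langlands correspondences (\cite{DKV}, \cite{HT}, \cite{He}) match the irreducible smooth representations $\pi$ of $D^\times$ with the irreducible $n$-dimensional representations $\sigma$ of $W_k\times{\rm SL}(2,\C)$. Write
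$$
\sigma \, = \, \sigma_0\otimes sp_b,
$$
where $\sigma_0$ is an irreducible representation of the Weil group $W_k$, and $sp_b$ is the irreducible representation of ${\rm SL}(2,\C)$ of dimension $b$. The main case is $b=1$. Prasad and Ramakrishnan (\cite{PR2}) proved that $\sigma$ is symplectic if and only if $\pi$ is orthogonal. As they observed, one may then attach to $\sigma$ the sign
$$
s(\pi) \, = \, \begin{cases} +1 & \text{if the representation $\pi$ of $D^\times$ lifts to Pin},\\ -1 & \text{otherwise.}\end{cases}
$$
Our main result determines this sign. Let $a(\sigma)$ be the exponent of the Artin conductor of $\sigma$, and $t(\sigma)$ the number of unramified characters $\nu$ with $\sigma\otimes\nu\simeq\sigma$.

\medskip

\noindent{\bf Theorem A} \, {\it Let $p$ be odd, and let $\pi$ be an irreducible representation of $D^\times$ whose parameter $\sigma=\sigma_0\otimes sp_b$ is symplectic, with $b$ odd. Then $a(\sigma)\equiv t(\sigma)$ modulo $2$, and
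$$
\eps(\sigma) \, = \, -\kappa(\sigma)\,s(\pi),
$$
where $\kappa(\sigma)$ is given by the Jacobi symbols
$$
\kappa(\sigma) \, = \, \begin{cases}\leg{-1}^{(a(\sigma)-t(\sigma))/2} & \text{if $a(\sigma)$ is even},\\[4pt] \leg{-2} & \text{if $a(\sigma)$ is odd}.\end{cases}
$$
In particular, if $q\equiv 1$ modulo $8$, then
$$
\pi \ \text{ lifts to } {\rm Pin} \quad\Longleftrightarrow\quad \eps(\sigma)=-1.
$$}

There is no restriction on the ramification of $\sigma$ or on the invariant of $D$, and $p$ may divide $n$. Every semisimple symplectic representation of $W_k$ is a sum of irreducible symplectic ones and of a term $\rho\oplus\rho^\vee$, whose root number is $\det\rho(-1)$. So, for $p$ odd, the theorem expresses all the symplectic root numbers of $W_k$ through Stiefel--Whitney classes.

Suppose that $D$ has invariant $1/n$, and let $k_n\subset D$ be an unramified extension of $k$ of degree $n$. By the theorem of Shafarevich and Weil (\cite{We}, Appendix III), the normalizer of $k_n^\times$ in $D^\times$ is the relative Weil group $W_{k_n/k}$. Restricting $\pi$ to it gives a second representation of $W_k$, which we call $\pi^W$. It is orthogonal, and in general much larger than $\sigma$. Still, the two have essentially the same root number.

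\medskip

\noindent{\bf Corollary B} \, {\it Under the hypotheses of Theorem A, with $D$ of invariant $1/n$,
$$
\eps(\sigma) \, = \, -\kappa(\sigma)\,\frac{\eps(\pi^W,\psi)}{\eps(\det\pi^W,\psi)}.
$$}

Applying Theorem A to the quadratic twists of $\pi$, we also obtain the first Stiefel--Whitney class from the parameter.

\medskip

\noindent{\bf Corollary C} \, {\it Under the hypotheses of Theorem A, write $\det\pi(g)$ as a Hilbert symbol $(\Delta,\Nrd g)$, with $\Delta\in k^\times/k^{\times2}$. Then $\dim\pi$ is even, and
$$
\eps(\sigma\otimes\eta) \, = \, \eta\big((-1)^{\dim\pi/2}\Delta\big)\,\eps(\sigma)
$$
for the four characters $\eta$ of $k^\times/k^{\times 2}$. Consequently, $\pi$ factors through the spin group if and only if $\eps(\sigma\otimes\eta)=-\kappa(\sigma)\eta(-1)^{\dim\pi/2}$ for all these $\eta$.}

\medskip

The idea of looking for symplectic root numbers in the spin liftings of representations of $D^\times$ is due to Prasad and Ramakrishnan, who treated quaternion algebras in \cite{PR1}. For $n>2$, their later theorem (\cite{PR2}) is needed even to state the problem. That theorem has since been extended to conjugate selfdual representations by Mieda (\cite{Mi}), and refined in the direction of Schur indices by Suzuki (\cite{Su}) and Xu (\cite{Xu}). Spin liftings have been studied for other groups, for instance in \cite{JS}. We know of no earlier result relating them to root numbers when $n>2$. Symplectic root numbers also occur in branching laws (\cite{Tu}, \cite{GGP}) and in the theta correspondence (\cite{GS}). Those interpretations are of a different kind, and are not used here.

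\medskip

The proof is local, and it requires no explicit description of the Langlands correspondence. The difficulty is that $\dim\pi$ may be divisible by a high power of $2$, while the natural way to extract a sign from a Gauss sum is to take a determinant. We therefore write $\pi$ as induced from a representation $\Lambda$ of {\it odd} dimension, single out an element $\beta$ of the inducing subgroup, and compare both sides of Theorem A with the one sign $\det\Lambda(\beta)$.

On one side, $\eps(\sigma)$ is a non-abelian Gauss sum. We evaluate its determinant on $\Lambda$ modulo roots of unity of $p$-power order, a device familiar from \cite{DH}. Only the leading term of $\pi$ survives, which is why wild ramification causes no trouble. On the other side, a tame Weil group maps onto $D^\times/(1+\p_D)$, and this turns $s(\pi)$ into an orthogonal root number, to which the theorems of Fr\"ohlich--Queyrut and Serre apply. Each calculation leaves a correction which depends on the inducing subgroup. The two corrections cancel, up to $\kappa(\sigma)$.

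Both hypotheses of Theorem A are needed. We show in section 7 that when $p=2$, or when $b$ is even, the root number and the class $w_2(\pi)$ no longer determine each other. We do not compute $w_2(\pi)$ in general in those two cases.

\section{\bf The facts on local constants to be used}

Throughout, $\eps(\rho,\psi)$ is the value at $s=1/2$ of the local constant, for the selfdual measure. It is additive in $\rho$ and inductive in degree zero. Also $\eps(1,\psi)=1$, and replacing $\psi(x)$ by $\psi(cx)$ multiplies $\eps(\rho,\psi)$ by $\det\rho(c)$. For $\rho$ symplectic it is a sign independent of $\psi$. We identify the group $H^2(\,\cdot\,,\Z/2)$ of the Galois group of a $p$-adic field, or equally of its Weil group, with $\{\pm1\}$. The cup product is then the Hilbert symbol. The results of this section hold for all $p$.

\begin{thm}[\cite{PR2}, Corollary B]\label{PR}
For $n$ even, an irreducible representation of $D^\times$ is orthogonal if and only if its parameter is symplectic.
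\end{thm}

\begin{thm}[\cite{De}, \cite{Se1}]\label{Deligne}
Let $V$ be a real representation of the Galois group of a $p$-adic field. Then $\eps(V,\psi)=w_2(V)\,\eps(\det V,\psi)$. If $\det V=1$, then $a(V)$ is even.
\end{thm}

Let $H$ be a subgroup of index $2$ in a group $H^+$, and let $w\in H^+\smallsetminus H$. A representation of $H$ is {\it conjugate dual of sign} $c=\pm1$ if it carries a nondegenerate bilinear form with
$$
\langle hu,\,whw^{-1}u'\rangle=\langle u,u'\rangle, \qquad \langle u,u'\rangle=c\,\langle u',w^2u\rangle \qquad (h\in H).
$$
The induced representation of $H^+$ is then orthogonal if $c=1$ and symplectic if $c=-1$ (cf. \cite{GGP}, Lemma 3.5). In the first case we speak of a {\it conjugate orthogonal} representation. The next result is due to Fr\"ohlich and Queyrut (\cite{FQ}) in dimension one; for the general case see section 3 and Proposition 5.2 of \cite{GGP}.

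\begin{thm}\label{FQ}
Let $F/F_0$ be a quadratic extension of $p$-adic fields, and $V$ a conjugate orthogonal representation of $W_F$. Then $\det V$ is trivial on $F_0^\times$. Moreover, for every nontrivial additive character $\psi_0$ of $F_0$ and every $\delta\in F^\times$ of trace zero,
$$
\eps(V,\psi_0\circ\Tr_{F/F_0}) \, = \, \det V(\delta) \, = \, \pm1.
$$
\end{thm}

For a quadratic form $\langle a_1,\dots,a_r\rangle$, put $\hw=\prod_{i<j}(a_i,a_j)$.

\begin{thm}[\cite{Se2}, Th\'eor\`eme 1]\label{Serre}
Let $F/k$ be a finite extension, $T_F$ the quadratic form $\Tr_{F/k}(x^2)$, and $d_F$ its determinant. Then
$$
w_2\big(\Ind_{W_F}^{W_k}1\big) \, = \, \hw(T_F)\,(2,d_F).
$$
\end{thm}

Let $\mathcal O$ be the maximal order of $D$, $\p$ its maximal ideal, $U^i=1+\p^i$ for $i\geq1$, and $v:D^\times\to\Z$ the normalized valuation. From now on $\psi$ is a character of $k$ which is trivial on $\p_k$ but not on $\mathcal O_k$, and $\psi_D=\psi\circ\trd$. Under the pairing $\psi_D(xy)$, the annihilator of $\p^i$ is $\p^{1-i}$.

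The following is the expression of the Godement--Jacquet constant as a Gauss sum (\cite{GJ}, \cite{BF}), combined with the behaviour of local constants under the correspondence.

\begin{thm}\label{Gauss}
Let $\pi$ be an irreducible representation of $D^\times/k^\times$ of dimension $>1$, and let $m\geq0$ be the least integer such that $\pi$ is trivial on $U^{m+1}$. Then $m$ is the Swan conductor $\Sw(\sigma)$, and $a(\sigma)=m+n$. The operator
$$
\mathcal G \, = \, q^{-n(m+1)/2}\sum_{z}\psi_D(z)\,\pi(z)^{-1},
$$
where $z$ runs over the elements of valuation $-m$ modulo $U^{m+1}$, is the scalar $(-1)^{n-1}\eps(\sigma,\psi)$.
\end{thm}

Finally, we need the dimension of $\pi$.

\begin{thm}\label{dimension}
Let $\pi$ have parameter $\sigma=\sigma_0\otimes sp_b$, and put $t=t(\sigma)$. Then $tb$ divides $n$, and
$$
\dim\pi \, = \, t\cdot\frac{q^n-1}{q^{tb}-1}\cdot q^h, \qquad 2h \, = \, \Sw(\sigma\otimes\sigma^\vee)+tb-n.
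$$
\end{thm}

This is the formal degree formula of Silberger and Zink. In the form of \cite{HII}, Theorem 3.1, it says that $\dim\pi=|\gamma(0,{\rm Ad}\,\sigma,\psi)/\gamma(0,{\rm Ad}\,sp_n,\psi)|$, where ${\rm Ad}\,\sigma=\sigma\otimes\sigma^\vee-1$. The restriction of $\sigma_0$ to inertia is a sum of $t$ distinct irreducible representations, permuted cyclically by Frobenius. Hence
$$
L(s,\sigma\otimes\sigma^\vee)=\prod_{j=0}^{b-1}\big(1-q^{-t(s+j)}\big)^{-1}, \qquad a(\sigma\otimes\sigma^\vee)=n^2-tb+\Sw(\sigma\otimes\sigma^\vee),
$$
and substitution gives the formula as stated.

\section{\bf The obstruction as an orthogonal root number}

In sections 2 to 6, $p$ is odd. Fix a cyclic subgroup $\mu\subset D^\times$ of order $q^n-1$, and a prime element $\Pi$ of $D$ with $\Pi^n\in k$ and
$$
\Pi\zeta\Pi^{-1}=\zeta^Q \quad (\zeta\in\mu), \qquad Q=q^r.
$$
Here $r$ is a positive integer prime to $n$, hence odd. Put $P=U^1$ and $N=\mu\rtimes\langle\Pi\rangle$, so that $D^\times=P\rtimes N$. Define two quadratic characters of $N=D^\times/P$ by
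$$
\chi_0(\zeta\Pi^i)=(-1)^i, \qquad \chi_1(\zeta\Pi^i)=\zeta^{(q^n-1)/2}.
$$

\begin{lemma}\label{sign}
Let $V$ be a smooth real representation of $D^\times$, with finite image, on which $-1$ acts trivially. Then $w_2(V)$ is either $0$ or the nonzero class $\chi_0\cup\chi_1$.

Moreover, let $k'$ be a $p$-adic field, and $\iota:W_{k'}\to D^\times$ a continuous homomorphism such that $\chi_0\circ\iota$ is unramified and nontrivial, while $\chi_1\circ\iota$ is ramified. Then $s(V)=w_2(V\circ\iota)$.
\end{lemma}

\noindent{\bf Proof:} We first construct one such $\iota$. Let $k'$ be the unramified extension of $k$ of degree $r$. The tame quotient of $W_{k'}$ is the semidirect product of a procyclic group and the group generated by a Frobenius element, which acts by the $Q$-th power. Mapping the first factor onto $\mu$, and the Frobenius element to $\Pi$, we get a surjection
\begin{equation}\label{iota}
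\iota:W_{k'}\longrightarrow N.
\end{equation}
For any $\iota$ as in the lemma, $\iota^*(\chi_0\cup\chi_1)$ is the Hilbert symbol of a nonsquare unit and a uniformizer, which is $-1$. In particular $\chi_0\cup\chi_1\neq0$.

We now use cohomology with coefficients in $\Z/2$. As $P$ is a pro-$p$ group, $H^2(D^\times)=H^2(N)$. As $N/\mu\simeq\Z$, there is an exact sequence
$$
0\to H^1(\mu)\to H^2(N)\to H^2(\mu)\to0
$$
whose outer terms have order $2$. The restriction from $H^2(\mu)$ to $H^2(\{\pm1\})$ is injective, $\mu$ being cyclic. So exactly two classes in $H^2(D^\times)$ vanish on $\{\pm1\}$. Both $\chi_0\cup\chi_1$ and $w_2(V)$ do so, and the lemma follows.
\qed

\medskip

In sections 3 to 5, $k'$ and $\iota$ are those of \eqref{iota}. Since $r$ is odd, an integer prime to $p$ is a square in $\F_Q$ if and only if it is a square in $\F_q$.

\section{\bf Reduction to odd dimension}

Let $\pi$ and $\sigma$ be as in Theorem A. The central character of $\pi$ is $\det\sigma=1$, so $\pi$ has finite image. It is orthogonal by Theorem \ref{PR}. Also $\dim\pi>1$, since the characters of $D^\times$ have $b=n$. We keep the notation $m,t,h$ of section 1, and put
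$$
e \, = \, \frac{q^n-1}{q^{tb}-1}, \qquad d \, = \, q^h.
$$
Note that
\begin{equation}\label{e}
e\equiv1 \pmod p, \qquad e\equiv n/tb \pmod 2.
\end{equation}
In particular $te$ is even, and so is $\dim\pi$.

Much finer descriptions of $\pi$ than the following are known (\cite{Zi}), but this one is all we require.

\begin{prop}\label{Clifford}
There exist subgroups $M\subset M^+\subset N$ with $[M^+:M]=2$, a representation $\Lambda$ of $PM$, and elements $\beta\in M$ and $w\in M^+\smallsetminus M$, such that:
\begin{enumerate}
\item $\pi\simeq\Ind_{PM}^{D^\times}\Lambda$, and $\Lambda|_P$ is irreducible, of dimension $d$;
\item the group $\mu_0=M\cap\mu$ has order $q^{tb}-1$, and $v(M)=t\Z$;
\item $\Lambda$ is conjugate orthogonal with respect to $PM^+$;
\item $v(\beta)=-m$ and $w\beta w^{-1}=-\beta$;
\item if $m>0$, then $\Lambda(1+x)$ is the scalar $\psi_D(\beta x)$ for $x\in\p^m$. If $m=0$, then $d=1$, $\mu_0=\mu$ and $w=\Pi^{n/2}$.
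\end{enumerate}
\end{prop}

\noindent{\bf Proof:} Let $\theta$ be an irreducible constituent of $\pi|_P$, and $\mu_0$ its stabilizer in $\mu$. The group $P\mu_0$ is normal in $D^\times$. Choose an irreducible constituent $\Lambda_0$ of $\pi|_{P\mu_0}$ containing $\theta$. Since $\mu_0$ is cyclic, $\Lambda_0|_P=\theta$. The stabilizer of $\Lambda_0$ in $D^\times$ has the form $PM$, with $M\subset N$ and $M\cap\mu=\mu_0$. By Clifford theory, $\pi$ is induced from the representation $\Lambda$ of $PM$ on the $\Lambda_0$-isotypic subspace. Since $M/\mu_0$ is cyclic, $\Lambda$ extends $\Lambda_0$.

It follows that an unramified character fixes $\pi$ under twisting if and only if it is trivial on $M$. Hence $v(M)=t\Z$, and
$$
\dim\pi \, = \, t\,[\mu:\mu_0]\,\dim\theta.
$$
The index $[\mu:\mu_0]$ is prime to $p$, while $\dim\theta$ is a power of $p$. Comparison with Theorem \ref{dimension} gives $[\mu:\mu_0]=e$ and $\dim\theta=d$. This proves (1) and (2).

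As $\pi$ is selfdual, some $w\in N$ conjugates $\Lambda_0$ into its dual. Then $w$ normalizes $M$, we have $w^2\in M$, and $w$ conjugates $\Lambda$ into $\Lambda^\vee$. Suppose that $w\in M$. Then $\theta$ is a selfdual irreducible representation of a pro-$p$ group, so it is trivial. Thus $\mu_0=\mu$, and $\Lambda_0$ is a character of $\mu$ of order at most $2$. This forces $M=N$ and $\dim\pi=1$, which is false. So $M$ has index $2$ in $M^+=\langle M,w\rangle$. By Schur's lemma, $\Lambda$ is conjugate dual of some sign. Were the sign $-1$, the representation $\Ind_{PM}^{PM^+}\Lambda$ would be symplectic, and so would $\pi$. This proves (3).

Let $m>0$. The group $U^m/U^{m+1}$ is central in $P/U^{m+1}$, so it acts on $\theta$ by a nontrivial character. This character is $1+x\mapsto\psi_D(\beta x)$ for a unique $\beta\in N$ of valuation $-m$. By uniqueness, $\beta$ commutes with $M$, and $w\beta w^{-1}=-\beta$. We must check that $\beta\in M$. Since $\beta$ commutes with $\mu_0$, and $r$ is prime to $n$, the integer $m$ is divisible by $tb$. Pick $\gamma\in M$ of valuation $t$. Then $\beta\gamma^{m/t}$ is an element of $\mu$ which commutes with $\gamma$. Its order therefore divides $q^t-1$, and it lies in $\mu_0$.

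Finally let $m=0$. Then $\theta=1$ and $\mu_0=\mu$, so $n=tb$ and $M=\langle\mu,\Pi^t\rangle$. We have $v(w)\equiv t/2\equiv n/2$ modulo $t$, because $b$ is odd. So we may take $w=\Pi^{n/2}$, which acts on $\mu$ by the $q^{n/2}$-th power. For $\beta$ we take any element of $\mu$ with $\beta^{q^{n/2}-1}=-1$.
\qed

\medskip

Define fields $k'\subset F_0\subset F$ by
$$
W_F=\iota^{-1}(M), \qquad W_{F_0}=\iota^{-1}(M^+).
$$
The extension $F/F_0$ is quadratic, and $F/k'$ is tame, of residue degree $t$ and ramification index $e$. By class field theory, $\iota$ induces a surjection
$$
j:F^\times\longrightarrow M^{\rm ab}.
$$
It carries the nontrivial automorphism $\tau$ of $F/F_0$ to conjugation by $w$.

\begin{lemma}\label{delta}
There is an element $\delta\in F^\times$ such that $\tau\delta=-\delta$, and such that $j(\delta)$ is the image of $\beta$ in $M^{\rm ab}$.
\end{lemma}

\noindent{\bf Proof:} The group $M^{\rm ab}$ is the product of $\Z$ and the image of $\mu_0$, which is cyclic of order $q^t-1$. Since $(q^{tb}-1)/(q^t-1)$ is odd, $-1\in M$ maps to the unique element of order $2$ of $M^{\rm ab}$. The kernel of $j$ consists of units, and it contains $1+\p_F$ with the odd index $(Q^t-1)/(q^t-1)$. So $\ker j$ is uniquely $2$-divisible. In particular $j(-1)$ is the image of $-1\in M$.

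Take any $\delta_0\in F^\times$ with $\tau\delta_0=-\delta_0$. Then $\beta\,j(\delta_0)^{-1}\in M^{\rm ab}$ is fixed by $w$. As $H^1(\langle\tau\rangle,\ker j)=0$, it equals $j(z)$ for some $z\in F_0^\times$. Put $\delta=z\delta_0$.
\qed

\begin{prop}\label{w2}
Let $R=\Ind_{W_F}^{W_{k'}}1$. Then $\det\Lambda(\beta)=\pm1$, and
$$
s(\pi) \, = \, \det\Lambda(\beta)\;w_2(R^{\oplus d}).
$$
\end{prop}

\noindent{\bf Proof:} The representation $V=\Lambda\circ\iota$ of $W_F$ is conjugate orthogonal, of dimension $d$. Since $\pi|_N=\Ind_M^N\Lambda$, we have $\pi\circ\iota=\Ind_{W_F}^{W_{k'}}V$. Let $\psi'$ be a nontrivial additive character of $k'$. Inductivity in degree zero, Theorem \ref{FQ} and Lemma \ref{delta} give
$$
\frac{\eps(\pi\circ\iota,\psi')}{\eps(R^{\oplus d},\psi')} \, = \, \eps(V,\psi'\circ\Tr_{F/k'}) \, = \, \det V(\delta) \, = \, \det\Lambda(\beta),
$$
and this is a sign. The representations $\pi\circ\iota$ and $R^{\oplus d}$ have the same determinant, because $\det V$ is trivial on $k'^\times$. By Theorem \ref{Deligne}, the left side is therefore $w_2(\pi\circ\iota)/w_2(R^{\oplus d})$. Now apply Lemma \ref{sign}.
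\qed

\section{\bf The determinant of the Gauss sum}

In this section we relate $\det\Lambda(\beta)$ to the root number of $\sigma$.

\begin{prop}\label{det}
We have $\det\Lambda(\beta)=-g\,\eps(\sigma)$, where
$$
g \, = \, \begin{cases}\leg{-1}^{(m-1)/2} & \text{if $m$ is odd},\\[4pt] -\chi_1(\beta)\leg{-1}^{(m+n)/2} & \text{if $m$ is even}.\end{cases}
$$
\end{prop}

By Theorem \ref{Gauss}, $\mathcal G=-\eps(\sigma)=\pm1$, so we must show that $\det\Lambda(\beta)=g\,\mathcal G$. For nonzero complex numbers, write $z\sim z'$ if $z/z'$ is a root of unity of $p$-power order. Both sides being signs, it is enough to prove that $\det\Lambda(\beta)\sim g\,\mathcal G$. Every value of $\psi$, and of any smooth character of a closed subgroup of $P$, is $\sim1$.

We write $\leg{\cdot}$ also for the quadratic character of $\F_q^\times$. Two elementary facts about signs of permutations will be used.

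\smallskip

(a) The sign of a linear automorphism $A$ of a finite vector space over $\F_q$ is $\leg{\det A}$. This is the lemma of Zolotarev and Frobenius.

(b) Let $A$ be an automorphism of a group $H$ of odd order, and $K$ a subgroup stable under $A$. Then $\sgn(A|H)=\sgn(A|H/K)\,\sgn(A|K)$. Indeed, a section identifies $H$ with $H/K\times K$, and $A$ with a map $(x,y)\mapsto(Ax,c(x)Ay)$ with $c(x)\in K$; and translations of $K$ are even.

\subsection*{\bf The case $m=0$} Here $\Lambda$ is a character, and
$$
\mathcal G \, = \, q^{-n/2}\sum_{\zeta\in\F_{q^n}^\times}\Lambda(\zeta)^{-1}\,\psi\big(\Tr_{\F_{q^n}/\F_q}\zeta\big).
$$
The character $\Lambda|_\mu$ is nontrivial, since $\dim\pi>1$. It is inverted by $\zeta\mapsto\zeta^{q^{n/2}}$, so it is trivial on $\F_{q^{n/2}}^\times$. The sum of $\psi\circ\Tr$ over a coset of this subgroup is $q^{n/2}-1$ for the coset of $\beta$, and $-1$ for each of the others. Thus $\mathcal G=\Lambda(\beta)^{-1}=\Lambda(\beta)$. Also
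$$
\chi_1(\beta) \, = \, (-1)^{(q^{n/2}+1)/2} \, = \, -\leg{-1}^{n/2},
$$
so $g=1$, as required.

\subsection*{\bf Localizing the sum} Let now $m>0$. Put
$$
l=\lceil m/2\rceil, \qquad l'=m+1-l, \qquad Y=\p^l/\p^{l'}.
$$
Thus $Y=0$ for $m$ odd, and $|Y|=q^n$ for $m$ even. The group $U^{l'}/U^{m+1}$ is abelian. Its characters occurring in $\Lambda$ have the form $1+x\mapsto\psi_D(\alpha x)$, with $\alpha\in\beta P$ determined modulo $U^l$. They make up a single orbit $X$ of $P$. Fix one of them, with a representative $\alpha\in\beta P$, and let $V_\alpha$ be its eigenspace in $\Lambda$. This space is stable under $\alpha$ and $U^l$. Since $|X|\dim V_\alpha=d$, both factors are powers of $p$.

Apply $\mathcal G$ to a vector of $V_\alpha$. Replacing $z$ by $(1+x)z$, with $x\in\p^{l'}$, multiplies the term indexed by $z$ by $\psi_D((z-\alpha)x)$. So only the $z\in\alpha+\p^{1-l'}=U^l\alpha$ contribute. For $y\in\p^l$, define an operator on $V_\alpha$ by
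$$
E(y) \, = \, \psi_D(\alpha y)\,\Lambda(1+y)^{-1}.
$$
It depends only on the class of $y$ in $Y$. Writing $z=(1+y)\alpha$, and noting that $|\p^{l'}/\p^{m+1}|=q^{nl}$, we obtain the identity on $V_\alpha$
\begin{equation}\label{local}
\mathcal G \, = \, \psi_D(\alpha)\,\Lambda(\alpha)^{-1}S, \qquad S \, = \, |Y|^{-1/2}\sum_{y\in Y}E(y).
\end{equation}

Let $P_\alpha$ be the stabilizer of $V_\alpha$ in $P$. The restriction of $\Lambda$ to $\langle\alpha\rangle P$ is induced from the representation $V_\alpha$ of $\langle\alpha\rangle P_\alpha$. The transfer of $\alpha$ to this subgroup has valuation $|X|\,v(\alpha)$, so it is represented by an element of $\alpha^{|X|}P_\alpha$. The formula for the determinant of an induced representation, together with \eqref{local}, gives
\begin{equation}\label{induced}
\det\Lambda(\beta) \, \sim \, \det\Lambda(\alpha) \, \sim \, \sgn(\alpha|X)\;\mathcal G\;\det(S|V_\alpha)^{|X|}.
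\end{equation}

We compute the sign. We have $X=P/P_\alpha$, with $\alpha$ acting by conjugation, and $P_\alpha/U^l$ is the centralizer of $\alpha$ in $P/U^l$. By (b),
$$
\sgn(\alpha|X) \, = \, \sgn(\alpha|P/U^l) \, = \, \prod_{i=1}^{l-1}\sgn(\beta|\p^i/\p^{i+1}).
$$
Identify $\p^i/\p^{i+1}$ with $\F_{q^n}\Pi^i$. An element $\zeta\in\mu$ acts on it as multiplication by $\zeta^{1-Q^i}$, which has determinant $1$ over $\F_q$. The element $\Pi$ acts by a generator $\varphi$ of ${\rm Gal}(\F_{q^n}/\F_q)$. This permutes a normal basis cyclically, and so has determinant $-1$. By (a),
\begin{equation}\label{perm}
\sgn(\alpha|X) \, = \, \leg{-1}^{m(l-1)}.
\end{equation}
If $m$ is odd, then $S=1$ and $l-1=(m-1)/2$, so \eqref{induced} and \eqref{perm} prove the proposition.

\subsection*{\bf The case of even $m>0$} Now the sign \eqref{perm} is $1$, and it remains to show that $\det(S|V_\alpha)\sim g$. Let $B$ be the nondegenerate $\F_q$-bilinear form on $Y$ given by
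$$
B(y,y') \, = \, -\trd(\beta yy') \bmod\p_k.
$$
From $(1+y')(1+y)=1+y+y'+y'y$ and $y'y\in\p^m$ we get
\begin{equation}\label{cocycle}
E(y)E(y') \, = \, \psi\big(B(y',y)\big)\,E(y+y').
\end{equation}
Let $\mathcal A$ be the algebra with basis $E(y)$, $y\in Y$, and multiplication \eqref{cocycle}, and regard $S$ as an element of $\mathcal A$. This algebra is a quotient of the group algebra of a finite $p$-group. So it is semisimple, its simple modules have $p$-power dimension, and each $E(y)$ has $p$-power order.

Any two simple modules differ by a twist $E(y)\mapsto\lambda(y)E(y)$, with $\lambda$ a character of $Y$. Indeed, $Y$ acts on the space of linear maps between them, and has an eigenvector there. Such a twist replaces $S$ by $S_\lambda=|Y|^{-1/2}\sum\lambda(y)E(y)$. We may write $\lambda(y)=\psi(B(y_0,y))$, and then \eqref{cocycle} gives
\begin{equation}\label{twist}
S\,E(y_0) \, = \, \lambda(y_0)^{-1}S_\lambda.
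\end{equation}
Hence, up to roots of unity of $p$-power order, $S$ has the same determinant on all simple modules.

Formula \eqref{twist} also shows that the matrix of $S$ on the regular module is, up to $p$-th roots of unity multiplying its columns, the matrix
$$
\Phi \, = \, \Big(q^{-n/2}\,\psi\big(B(y_0,y)\big)\Big)_{y,\,y_0\in Y}.
$$
Let $\Phi_1=\big(q^{-1/2}\psi(xx')\big)_{x,x'\in\F_q}$. Its square is the permutation $x\mapsto-x$, so $(\det\Phi_1)^2=\leg{-1}$. A basis of $Y$ exhibits $\Phi$ as the product of $\Phi_1^{\otimes n}$ and the permutation of $\F_q^n$ defined by the Gram matrix of $B$. Since $\det(\Phi_1^{\otimes n})=(\det\Phi_1)^{nq^{n-1}}$, (a) yields
$$
\det\Phi \, = \, \leg{-1}^{n/2}\leg{\det B}.
$$
Write $\beta=\zeta\Pi^{-m}$. For $x,x'\in\F_{q^n}$,
$$
B(x\Pi^l,x'\Pi^l) \, = \, -\Tr_{\F_{q^n}/\F_q}\big(\zeta\,\varphi^{-m}(x)\,\varphi^{-l}(x')\big).
$$
Thus $\det B$ is the product of $(-1)^l$, the norm of $\zeta$, and the discriminant of $\F_{q^n}/\F_q$. The last is a nonsquare because $n$ is even. Therefore
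$$
\det\Phi \, = \, -\chi_1(\beta)\leg{-1}^{(n+m)/2} \, = \, g.
$$

The regular module is a sum of simple modules whose number is a power of $p$, and raising to the $p$-th power is injective on $\C^\times/\!\sim$. So $\det S\sim g$ on every simple module. Since $V_\alpha$ is a sum of an odd number of these, $\det(S|V_\alpha)\sim g$. This completes the proof of Proposition \ref{det}.
\qed

\section{\bf Proof of Theorem A}

By Propositions \ref{w2} and \ref{det}, $s(\pi)=-g\,w_2(R^{\oplus d})\,\eps(\sigma)$. We have to show that
\begin{equation}\label{goal}
g\;w_2(R^{\oplus d}) \, = \, \kappa(\sigma).
\end{equation}
All Hilbert symbols in this section are those of $k'$. Since $d$ is odd, the Whitney formula and Theorem \ref{Serre} give
\begin{equation}\label{whitney}
w_2(R^{\oplus d}) \, = \, \hw(T_F)\,(2,d_F)\,(-1,d_F)^{(d-1)/2},
\end{equation}
where $T_F$ is the trace form of $F/k'$.

The quadratic character $\chi_1\circ\iota$ is ramified, so it corresponds to the character $[z]=(\varpi,z)$ of $k'^\times$, for some uniformizer $\varpi$ of $k'$. On units, $[\,\cdot\,]$ is the quadratic residue symbol. Let $\delta$ be as in Lemma \ref{delta}. As $F=F_0(\delta)$, we have $d_F=\Nm_{F_0/k'}(\delta^2)$ modulo squares. Hence $\Nm_{F/k'}\delta=(-1)^{te/2}d_F$ modulo squares, and
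\begin{equation}\label{beta}
\chi_1(\beta) \, = \, \leg{-1}^{te/2}[d_F], \qquad m \, \equiv \, v_{k'}(d_F) \, \equiv \, t(e-1) \, \equiv \, t \pmod 2.
\end{equation}
For the second formula we have used $\chi_0$ in place of $\chi_1$, and the evenness of $te$. Since $a(\sigma)=m+n$, we get $a(\sigma)\equiv t$ modulo $2$.

Next we diagonalize $T_F$. Let $L$ be the unramified subextension of $F/k'$ of degree $t$. Then $F=L(\rho)$ with $\rho^e=u\varpi$, for a unit $u$ of $L$. For a unit $c$ of $L$, let $T_c$ be the form $\Tr_{L/k'}(cx^2)$. It is unimodular of rank $t$, and $[\det T_1]=(-1)^{t-1}$. By \eqref{e}, the integer $e$ is a square in $k'$. Using the basis $1,\rho,\dots,\rho^{e-1}$ of $F/L$, and writing $\mathbb H=\langle1,-1\rangle$, we find
$$
T_F \, \simeq \, \begin{cases}T_1\oplus\mathbb H^{t(e-1)/2} & \text{if $e$ is odd},\\ T_1\oplus\mathbb H^{t(e-2)/2}\oplus\varpi T_u & \text{if $e$ is even}.\end{cases}
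$$
The Hilbert symbol of two units is trivial. So $\hw(T_F)=1$ for $e$ odd, while for $e$ even,
\begin{equation}\label{hasse}
\hw(T_F) \, = \, \big[(-1)^{t(e-2)/2}\det T_1\big]^t\;[-1]^{t(t-1)/2}\;[\det T_u]^{t-1}.
\end{equation}

\subsection*{\bf Even conductor} Here $m$ and $t$ are even, and $d_F$ is a unit modulo squares. So \eqref{whitney} reduces to $w_2(R^{\oplus d})=\hw(T_F)$. If $e$ is odd, then $[d_F]=[\det T_1]=-1$. If $e$ is even, then $[d_F]=-[\det T_u]$, and \eqref{hasse} becomes $\hw(T_F)=-[d_F]\,[-1]^{t/2}$. In both cases,
$$
w_2(R^{\oplus d}) \, = \, -[d_F]\leg{-1}^{t(e-1)/2}.
$$
On the other hand, by \eqref{beta},
$$
g \, = \, -[d_F]\leg{-1}^{(te+m+n)/2}.
$$
The discriminant cancels in the product, which is $\leg{-1}^{(m+n-t)/2}=\kappa(\sigma)$.

\subsection*{\bf Odd conductor} Here $m$ and $t$ are odd, $e$ is even, and $d_F$ has odd valuation. We need the parity of $h$.

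\begin{lemma}
If $t$ is odd, then $2h\equiv m+t+2$ modulo $4$.
\end{lemma}

\noindent{\bf Proof:} Put $n_0=n/b$ and $m_0=m/b=\Sw(\sigma_0)$. As $b$ is odd, $\sigma_0$ is symplectic. Duality permutes the $t$ irreducible constituents of its restriction to inertia, and commutes with the cyclic action of Frobenius. Since $t$ is odd, every constituent is selfdual, and hence symplectic. The inertia invariants in $\wedge^2\sigma_0$ therefore have dimension $t$. Now $\wedge^2\sigma_0$ is a real Galois representation of determinant $1$. By Theorem \ref{Deligne}, its conductor
$$
\Sw(\wedge^2\sigma_0)+n_0(n_0-1)/2-t
$$
is even. Thus $2\Sw(\wedge^2\sigma_0)\equiv n_0+2$ modulo $4$.

The virtual representation ${\rm Sym}^2\sigma_0-\wedge^2\sigma_0$ has character $x\mapsto{\rm tr}\,\sigma_0(x^2)$. Squaring is a bijection on each wild ramification group, so its Swan conductor is $m_0$. Consequently
$$
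\Sw(\sigma\otimes\sigma^\vee) \, = \, b^2\big(2\Sw(\wedge^2\sigma_0)+m_0\big) \, \equiv \, n_0+2+m_0 \pmod 4.
$$
Multiplication by $b$ does not change an even number modulo $4$. So $n_0\equiv n$, and $m_0+tb\equiv m+t$. The lemma now follows from the definition of $h$.
\qed

\medskip

In particular $h$ is an integer, and $(-1,d_F)^{(d-1)/2}=\leg{-1}^h$. Also $(2,d_F)=\leg2$. By \eqref{hasse},
$$
\hw(T_F) \, = \, \leg{-1}^{(e-2)/2+(t-1)/2} \, = \, \leg{-1}^{(t+1)/2},
$$
because $e$ is a multiple of $q^{tb}+1$, hence of $4$ when $q\equiv3$ modulo $4$. Inserting these values in \eqref{whitney}, and using the lemma, we obtain
$$
g\;w_2(R^{\oplus d}) \, = \, \leg2\leg{-1}^{(m+t)/2+h} \, = \, \leg{-2}.
$$
This proves \eqref{goal}, and with it Theorem A.
\qed

\medskip

\noindent{\bf Example} \, Let $n=2$, and let $\pi$ be induced from a character $\Lambda$ of $k^\times\langle\Pi\rangle P/k^\times$ with $\Lambda(1+x)=\psi_D(\Pi^{-1}x)$ for $x\in\p$, and $\Lambda(\Pi)=1$. Then $a(\sigma)=3$ and $\eps(\sigma)=-1$, while $\pi|_N$ is the permutation representation of a dihedral group on the vertices of a $(q+1)$-gon. Theorem A says that $\pi$ lifts to Pin exactly when $q\equiv1$ or $3$ modulo $8$. For $q=3$ the lift is visible: the dihedral subgroup of $S_4$ is covered by the semidihedral group of order $16$, whose generators satisfy the relation $\Pi\zeta\Pi^{-1}=\zeta^3$.

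\section{\bf Proofs of the corollaries}

\noindent{\bf Proof of Corollary B:} The homomorphism $W_k\to W_{k_n/k}\subset D^\times$ maps the inertia group onto the units of $k_n$, and its image contains a prime element of $D$. So it satisfies the hypothesis of Lemma \ref{sign}, and $s(\pi)=w_2(\pi^W)$. Now apply Theorem A and Theorem \ref{Deligne}.
\qed

\medskip

\noindent{\bf Proof of Corollary C:} We saw in section 3 that $\dim\pi$ is even. Regard $\eta$ as a character of $D^\times$ through the reduced norm. Then
$$
w_2(\pi\otimes\eta) \, = \, w_2(\pi)+\det\pi\cup\eta+\tfrac{\dim\pi}{2}\,\eta\cup\eta.
$$
The pairing $\iota^*(\eta\cup\eta')$ on the characters of $k^\times/k^{\times2}$ is the Hilbert symbol of $k$. Indeed, both pair the unramified character trivially with itself and nontrivially with a ramified one, and both pair a ramified character with itself to $\leg{-1}$. Hence
$$
s(\pi\otimes\eta) \, = \, s(\pi)\,\eta(\Delta)\,\eta(-1)^{\dim\pi/2}.
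$$
Twisting by the tame character $\eta$ changes neither $m$ nor $t$, so $\kappa(\sigma\otimes\eta)=\kappa(\sigma)$. The first assertion now follows from Theorem A. For the second, note that $\pi$ factors through the spin group if and only if $\Delta$ is a square and $s(\pi)=1$.
\qed

\medskip

Taking a product over places, we see that spin liftings control the sign of a global functional equation. We state the simplest case.

\begin{cor}
Let $\rho$ be a symplectic Artin representation, of dimension $n$, of a totally imaginary number field $K$. Suppose that at each place $v$ where $\rho$ ramifies, $\rho_v$ is irreducible and $q_v\equiv1$ modulo $8$. Let $\pi_v$ be the corresponding representation of a division algebra of index $n$ over $K_v$. Then the order of $L(s,\rho)$ at $s=1/2$ has the parity of the number of these places at which $\pi_v$ lifts to {\rm Pin}.
\end{cor}

\noindent{\bf Proof:} The local root number is $1$ at the complex and the unramified places, and it is $-s(\pi_v)$ at the others.
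\qed

\section{\bf Questions on the remaining cases}

We first show that Theorem A has no analogue for $p=2$, whatever function of $q$, $a(\sigma)$, $t(\sigma)$, $\dim\pi$ and $\det\pi$ is put in place of $\kappa(\sigma)$.

\begin{prop}
Let $p=2$, $q\geq8$ and $n=2$. There are irreducible orthogonal representations $\pi$ and $\pi'$ of $D^\times$, unramified twists of each other, which have the same determinant and the same class $w_2$, but whose parameters have opposite root numbers.
\end{prop}

\noindent{\bf Proof:} Since $k^\times\cap U^7\subset U^8$, there is an irreducible representation $\pi$ of $D^\times/k^\times U^8$ which is nontrivial on $U^7$. Its parameter has determinant $1$, so it is symplectic, and $\pi$ is orthogonal.

Write $D=k_2\oplus k_2\Pi$, with $k_2/k$ unramified. The characters of $U^4$ occurring in $\pi$ are given by elements $\alpha=\alpha_0+\alpha_1\Pi$ of valuation $-7$, taken modulo $\p^{-3}$. An element $z$ of $A=1+\p_{k_2}$ conjugates $\alpha$ to $\alpha_0+(z/\bar z)\alpha_1\Pi$. So all these characters have the same stabilizer
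$$
A_0 \, = \, \{z\in A \, : \, z/\bar z\in1+\p_{k_2}^2\},
$$
and $A/A_0\simeq\F_{q^2}/\F_q$. Thus $\pi|_A$ is induced from $A_0$, and $q$ divides $\dim\pi$.

The translations of the noncyclic group $A/A_0$ are even permutations. The transfer from $A$ to $A_0$ is $z\mapsto z^q$, and it takes values in $1+\p_{k_2}^4\subset U^8$. Hence $\det\pi$ is trivial on $A$. As $\Nrd A=1+\p_k$ and $q-1$ is odd, $\det\pi$ is $1$ or the unramified quadratic character $\chi_0$.

Put $\pi'=\pi\otimes\chi_0$. The character $\chi_0$ lifts to a homomorphism to $\Z$, so $\chi_0\cup\chi_0=0$. Therefore $\det\pi'=\det\pi$ and $w_2(\pi')=w_2(\pi)$. But $a(\sigma)=9$ by Theorem \ref{Gauss}, so the twist changes the sign of the root number.
\qed

\medskip

Now let $p$ be odd and $b$ even. Then $\sigma$ is symplectic when $\sigma_0$ is {\it orthogonal}. If $\dim\sigma_0>1$, then $\eps(\sigma)=\det\sigma_0(-1)^{b/2}$, which depends only on a determinant. The sign $s(\pi)$ carries more information, as the following example shows.

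Let $4$ divide $n$, and let $\xi$ be a character of $\mu$ with $\xi^{q+1}=1$ and $\xi^2\neq1$. Let $\pi$ be the two-dimensional representation of $N=D^\times/P$ in which $\zeta\in\mu$ acts by the rotation $\xi(\zeta)$, and $\Pi$ by a reflection. Then $b=n/2$, and $\sigma_0$ is tame and dihedral with unramified determinant, so $\eps(\sigma)=1$. Lifting the relation $\Pi\zeta\Pi^{-1}=\zeta^Q$ to Pin, for a generator $\zeta$ of $\mu$, one finds $s(\pi)=\xi(\zeta)^{(q+1)/2}$. Both signs occur once $q\geq5$.

\begin{question}
For $p$ odd and $b$ even, is $s(\pi)$ equal to $w_2(\sigma_0)$, up to a factor as elementary as $\kappa(\sigma)$?
\end{question}

A positive answer, together with Theorem A and Deligne's formula, would say that for $p$ odd the lifting of any irreducible orthogonal representation of $D^\times$ is decided by the root number of $\sigma_0$.

\end{document}
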